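\documentclass[11pt]{article}

\usepackage[sort,numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\vech}{vech}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\opnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\dn}{\mathfrak{d}_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\RC}{\mathsf{R}}
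\newcommand{\D}{\mathsf{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title{Sharp conditions for simultaneous inference on\\ sparse precision matrices of high-frequency data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper determines when all entries of a large sparse precision matrix of high-frequency data can be estimated with a jointly mixed normal error. Let $n$ be the sample size, $d$ the dimension and $\dn$ the maximum degree. Let $\eps_n$ be the accuracy with which the volatility can be recovered from the driving Wiener process sampled on a slightly coarser grid. We construct a de-biased estimator that admits a mixed normal approximation over all hyperrectangles whenever
\[
\dn(\log d)^{3/2}/\sqrt n+\eps_n\sqrt{\dn}\log d\to0 .
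\]
If $\dn\le d^{1/2-\gamma}$ for some $\gamma>0$ and this condition fails, no estimator admits the approximation in all such models. For a class of stochastic volatility models with leverage and volatility jumps, the condition reduces to $\dn^2(\log d)^3=o(n)$. The previous result, due to Koike, requires a bounded degree, $o(\sqrt n/(\log d)^{3/2})$ edges in total, $(\log d)^{13}=o(n)$, a non-random graph and a twice Malliavin differentiable volatility. We also obtain feasible simultaneous confidence intervals under the same rate condition, and show that the de-biased graphical Lasso does not reach this range.
\vspace{3mm}

\noindent\textit{Keywords}: asymptotic mixed normality; factor model; high-dimensions; leverage effect; lower bound; precision matrix.
\end{abstract}

\section{Introduction}

A day of intraday returns often contains fewer observations than there are assets, so the integrated covariance matrix can be estimated well only under structural assumptions. Wang and Zou \cite{WZ} use sparsity of this matrix, Fan, Furger and Xiu \cite{FFX} use observable factors, and Brownlees, Nualart and Sun \cite{BNS} use sparsity of its inverse, the \textit{precision matrix}. These papers concern point estimation.

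A theory of \textit{simultaneous inference} for the precision matrix was given by Koike \cite{K}, building on the limit theorems of \cite{Ksk}. His main result \cite[Theorem 4.2]{K} approximates the law of the de-biased graphical Lasso by a mixed normal law, uniformly over hyperrectangles. With $n$ observations of $d$ assets, it needs the following.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The \emph{total} number $s_n$ of edges of the graph satisfies $s_n(\log d)^{3/2}=o(\sqrt n)$. When $d\ge\sqrt n$, almost all vertices must therefore be isolated.
\item The graph is non-random and has bounded degree.
\item $(\log d)^{13}=o(n)$.
\item After localization, the volatility has two uniformly bounded Malliavin derivatives.
\end{enumerate}
Diverging degrees, and convergence rates governed by the degree instead of $s_n$, are left open in \cite[Section 4]{K}.

More is known for independent observations. If $\dn$ is the maximum degree, a single entry has an asymptotically normal estimator when $\dn\log d=o(\sqrt n)$ \cite{RSZZ,JvdG17,LCL}, and Ren et al.\ \cite{RSZZ} show that this order is optimal. Simultaneous confidence regions are constructed in \cite{CQYZ}. The high-dimensional central limit theorem of \cite{CCK13} has recently been brought to its optimal range $(\log d)^3=o(n)$, exactly or up to powers of $\log n$. See Aronow and Lopatto \cite{AL} and Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK} for independent sums, and Su and Sun \cite{SS} for martingales whose quadratic variation is nearly deterministic. These results do not cover high-frequency data with leverage. There the asymptotic covariance matrix stays random, and the estimation error is not a martingale, because its coefficients involve the precision matrix and hence the whole volatility path.

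The purpose of this paper is to find the exact range in which simultaneous inference is possible. Split the observations into blocks of length $k\ge2$. Let $\eps_n$ be the error made when the volatility is approximated by a process that sees the driving Wiener process only at the ends of past blocks. For instance, $\eps_n$ may be the error of an Euler scheme with step $k/n$. The range is described by
\begin{equation}\label{delta}
\delta_n:=\frac{\dn(\log d)^{3/2}}{\sqrt n}+\eps_n\sqrt{\dn}\,\log d .
\end{equation}
Theorem \ref{thm:main} gives the mixed normal approximation when $\delta_n\to0$. The graph may be random, the total number of edges is unrestricted, and no differentiability is assumed. The approximation holds conditionally, which lets us justify random critical values (Theorem \ref{thm:feasible}). Theorem \ref{thm:lower} shows that, for $\dn\le d^{1/2-\gamma}$, both terms of \eqref{delta} must vanish whatever estimator is used. In particular, bounds on the size of the volatility do not suffice: some restriction on its dependence on the Wiener process is unavoidable.

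Our estimator differs from that of \cite{K} in two ways. First, the returns are demeaned within each block. Block-wise demeaned sums of squares were used in fixed dimension by Mykland and Zhang \cite{MZ}. Their role here is to separate two sources of randomness. To first order, the estimation error is driven by the Brownian bridges inside the blocks, the volatility is driven by the block endpoints, and the two are independent. Conditioning then replaces Malliavin calculus. The variance is multiplied by $k/(k-1)$, which tends to one if $k\to\infty$, however slowly. Second, we de-bias the CLIME estimator of Cai, Liu and Luo \cite{CLL}, as \cite{LCL} do for independent data. Our theorem also covers the graphical Lasso under (i), but Proposition \ref{prop:glasso} shows that this estimator fails already at degree $n^{1/4}$.

Section \ref{sec:abstract} contains the results that do not depend on the initial covariance estimator. Section \ref{sec:rc} introduces the block-demeaned realized covariance matrix and states the main theorem. Section \ref{sec:opt} is devoted to optimality, and Section \ref{sec:concl} concludes. The proofs are in the Appendix.

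\section*{Notation}

We assume $d=d_n\to\infty$ and write $\ell:=\log d$. All objects may depend on $n$, and limits are taken as $n\to\infty$. Objects that are undefined on an event of vanishing probability are defined arbitrarily there. The letter $C$ denotes an absolute constant and $C_L$ a constant depending only on $L$.

The Euclidean norm is $|\cdot|$, the entry-wise $\ell_w$-norm is $\|\cdot\|_{\ell_w}$, the $\ell_w$-operator norm is $\opnorm{\cdot}_w$, and the $L^s(P)$-norm is $\|\cdot\|_s$. Entries are indicated by superscripts, and $e_1,\dots,e_d$ is the standard basis. For a symmetric matrix $A$, the extreme eigenvalues are $\Lambda_{\min}(A)$ and $\Lambda_{\max}(A)$, and $\vech(A):=(A^{ij})_{i\le j}$. We write $s(A)$ for the number of its non-zero off-diagonal entries and $\mf d(A)$ for the largest number of such entries in one column.

We write $\cL(F)$ for the law of $F$ and $\cL(F\mid\cG)$ for its regular conditional law. The centered Gaussian law with covariance matrix $V$ is $\cN(V)$; it is a random measure if $V$ is random. For laws $\nu,\nu'$ on $\mathbb R^p$, we set $\rho(\nu,\nu'):=\sup_A|\nu(A)-\nu'(A)|$, where $A$ ranges over all closed, possibly unbounded, hyperrectangles.

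\section{Estimators and abstract results}\label{sec:abstract}

Let $\Sigma$ be a random positive definite $d\times d$ matrix, and let $\theta_1,\dots,\theta_d$ be the columns of $\Theta:=\Sigma^{-1}$. Our structural assumptions are the following.
\begin{enumerate}[label={\normalfont[A\arabic*]},itemsep=0pt]
\item\label{A1} $\Lambda_{\max}(\Sigma)+1/\Lambda_{\min}(\Sigma)=O_p(1)$.
\item\label{A2} $P(\mf d(\Theta)\le\dn)\to1$ for a sequence of integers $\dn\ge1$.
\end{enumerate}
Let $\hat\Sigma$ be a positive semidefinite estimator of $\Sigma$ and put $\cE:=\hat\Sigma-\Sigma$. Given a pilot estimator $\hat\Theta$ with columns $\hat\theta_j$, the \textit{de-biased estimator} of \cite{JvdG15,JvdG17} is
\begin{equation}\label{debias}
\hat T:=\hat\Theta+\hat\Theta^\top-\hat\Theta^\top\hat\Sigma\hat\Theta .
\end{equation}
We consider two pilots, each with a possibly random penalty $\lambda_n>0$. The \textit{CLIME} pilot consists of measurable choices
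\[
\hat\theta_j\in\arg\min\{\|u\|_{\ell_1}:\|\hat\Sigma u-e_j\|_{\ell_\infty}\le\lambda_n\},\qquad j=1,\dots,d.
\]
The \textit{weighted graphical Lasso} pilot minimizes, over positive definite $A$,
\[
\trace(A\hat\Sigma)-\log\det A+\lambda_n\sum_{i\ne j}(\hat\Sigma^{ii}\hat\Sigma^{jj})^{1/2}|A^{ij}| .
\]

\subsection{Asymptotic linearity}

Put $\Delta_j:=\hat\theta_j-\theta_j$. We use one condition on the initial estimator and one on the pilot.
\begin{enumerate}[label={\normalfont[B\arabic*]},itemsep=0pt]
\item\label{B1} $\|\cE\|_{\ell_\infty}+\|\cE\Theta\|_{\ell_\infty}=O_p(\sqrt{\ell/n})$.
\item\label{B2} $\max_j\|\Delta_j\|_{\ell_1}=o_p(1/\ell)$ and $\max_j\Delta_j^\top\hat\Sigma\Delta_j=o_p((n\ell)^{-1/2})$.
\end{enumerate}

\begin{lemma}\label{lem:linear}
Under \ref{B1}--\ref{B2}, $\|\hat T-\Theta+\Theta\cE\Theta\|_{\ell_\infty}=o_p((n\ell)^{-1/2})$.
\end{lemma}

\begin{proposition}\label{prop:pilot}
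Assume \ref{A1}, \ref{A2}, \ref{B1} and $\lambda_n^{-1}\sqrt{\ell/n}\to^p0$. Then \ref{B2} holds
\begin{enumerate}[label={\normalfont(\alph*)},itemsep=0pt]
\item for the CLIME pilot, if $\dn\lambda_n^2\sqrt{n\ell}\to^p0$;
\item for the weighted graphical Lasso pilot, if $s(\Theta)=O_p(s_n)$ with $s_n\ge1$ and $s_n\lambda_n^2\sqrt{n\ell}\to^p0$.
\end{enumerate}
\end{proposition}

A penalty as in (a) exists exactly when $\dn^2\ell^3=o(n)$. The arguments behind these two statements are standard. The difficulty specific to our setting is that $\Theta$ is random and depends on $\cE$. Even the bound on $\cE\Theta$ in \ref{B1} is therefore not immediate: the obvious estimate loses a factor $\sqrt{\dn}$.

\subsection{Gaussian approximation}

An integrable random $p\times p$ matrix $\tau$ is a \textit{Stein kernel} of an integrable random vector $F$ in $\mathbb R^p$ if
\[
\E[F^\alpha\varphi(F)]=\sum_{\alpha'}\E[\tau^{\alpha\alpha'}\partial_{\alpha'}\varphi(F)]
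\]
for all $\alpha$ and all bounded smooth $\varphi$ with bounded gradient. We call a covariance matrix $V$ \textit{$L$-separated} if $1/L\le V^{\alpha\alpha}\le L$ and $V^{\alpha\alpha}+V^{\alpha'\alpha'}-2|V^{\alpha\alpha'}|\ge1/L$ for all $\alpha\ne\alpha'$.

\begin{proposition}\label{prop:stein}
Let $p\ge2$. If $F$ has a Stein kernel $\tau$ and $V$ is non-random and $L$-separated, then
\[
\rho(\cL(F),\cN(V))\le C_L\bigl(\E\|\tau-V\|_{\ell_\infty}\cdot\log p\bigr)^{1/3}.
\]
In particular, $\rho(\cN(V'),\cN(V))\le C_L(\|V'-V\|_{\ell_\infty}\log p)^{1/3}$ for every covariance matrix $V'$.
\end{proposition}

\begin{rmk}
The Stein kernel bound of Fang and Koike \cite{FK} has a better exponent, but it carries an additional logarithmic factor and involves $\Lambda_{\min}(V)$. For sums of bounded independent vectors, a sharp bound under pairwise separation is given in \cite{CCKK}. We need unbounded summands and no additional logarithm, while the exponent does not matter to us.
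\end{rmk}

\section{Application to block-demeaned realized covariance matrix}\label{sec:rc}

We work in the factor model of \cite[Section 4]{K}. On a stochastic basis $(\Omega,\mcl F,(\mcl F_t)_{t\in[0,1]},P)$ carrying a $d'$-dimensional standard $(\mcl F_t)$-Wiener process $W$, let
\[
Y=\beta X+Z,\qquad dZ_t=\mu_tdt+\sigma_tdW_t,\qquad dX_t=\tilde\mu_tdt+\tilde\sigma_tdW_t,\qquad[Z,X]_1=0 .
\]
Here $Z$ is $d$-dimensional, $X$ is $r$-dimensional, $\beta$ is a constant matrix, and the coefficients are progressively measurable. We allow $r=0$, in which case all terms involving $X$ are omitted. Put $c_t:=\sigma_t\sigma_t^\top$ and $\tilde c_t:=\tilde\sigma_t\tilde\sigma_t^\top$. We observe $X$ and $Y$ at the times $h/n$, $h=0,\dots,n$. The target is $\Theta=\Sigma^{-1}$, where $\Sigma:=\int_0^1c_tdt$.

\subsection{The estimator}

Let $n=km$ with integers $k,m\ge2$, and put
\[
\kappa:=k/(k-1),\qquad N:=m(k-1),\qquad\mcl I_b:=((b-1)/m,b/m]\quad(b=1,\dots,m).
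\]
For processes $U,V$, let $\RC_\nu(U,V):=\sum_{h=1}^\nu(U_{h/\nu}-U_{(h-1)/\nu})(V_{h/\nu}-V_{(h-1)/\nu})^\top$. The \textit{block-demeaned realized covariance matrix} is
\begin{equation}\label{Q}
\Q(U,V):=\frac{k\RC_n(U,V)-\RC_m(U,V)}{k-1}=\frac1N\sum_{b=1}^m\sum_{a=1}^{k-1}\eta_{ba}(U)\eta_{ba}(V)^\top .
\end{equation}
In the second expression, if $\xi_1,\dots,\xi_k$ are the $k$ observed increments of $U$ in $\mcl I_b$ multiplied by $\sqrt n$, then
\[
\eta_{ba}(U):=\sqrt{\frac a{a+1}}\Bigl(\xi_{a+1}-\frac1a\sum_{h=1}^a\xi_h\Bigr).
\]
The two expressions agree because the coefficients of these Helmert contrasts form an orthonormal basis of the vectors in $\mathbb R^k$ with zero sum. We set
\begin{equation}\label{Sigmahat}
\hat\beta:=\Q(Y,X)\Q(X,X)^{-1},\qquad\hat Z:=Y-\hat\beta X,\qquad\hat\Sigma:=\Q(\hat Z,\hat Z),
\end{equation}
and define $\hat T$ by \eqref{debias}.

\subsection{Asymptotic mixed normality}

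Let $\cU$ be the set of $u\in\mathbb R^d$ with $|u|\le1$ and at most $4\dn$ non-zero entries. Put $\|A\|_\cU:=\sup_{u,v\in\cU}|u^\top Av|$, so that $\|A\|_{\ell_\infty}\le\|A\|_\cU\le\min\{\opnorm A_2,4\dn\|A\|_{\ell_\infty}\}$.

We call a process $\bar\sigma$ \textit{coarse} if on each $\mcl I_b$ it is equal to a random matrix $\bar\sigma_b$ that is measurable with respect to the $\sigma$-field generated by $\mcl F_0$ and $W_{1/m},\dots,W_{(b-1)/m}$. Let $\cG$ be the $\sigma$-field generated by $\mcl F_0$ and $W_{1/m},W_{2/m},\dots,W_1$. We assume the following.
\begin{enumerate}[label={\normalfont[C\arabic*]}]
\item\label{C1} $\sup_t\{\|c_t\|_\cU+\opnorm{\tilde c_t}_2+\|\mu_t\|_{\ell_\infty}+\|\tilde\mu_t\|_{\ell_\infty}\}+1/\Lambda_{\min}([X,X]_1)=O_p(1)$ and $r^2\ell=o(n)$.
\item\label{C2} $\sup_{u\in\cU}\int_0^1|u^\top(\mu_t-\bar\mu_t)|^2dt=o_p(1/\ell)$, where $\bar\mu$ equals the average of $\mu$ on each $\mcl I_b$.
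\item\label{C3} There are numbers $\eps_n\ge0$ and a coarse process $\bar\sigma$ such that $\max_b\|\bar\sigma_b\bar\sigma_b^\top\|_\cU=O_p(1)$ and
\[
\sup_{u\in\cU}\Bigl(\int_0^1|(\sigma_t-\bar\sigma_t)^\top u|^3dt\Bigr)^{1/3}=O_p(\eps_n).
\]
\end{enumerate}
For bounded $\dn$ and $r$, \ref{C1} follows from the assumptions of \cite[Theorem 4.2]{K}. Condition \ref{C2} is a mean-square continuity of the drift. Condition \ref{C3} only defines $\eps_n$: under \ref{C1} it always holds with $\eps_n=1$ and $\bar\sigma=0$. Sources of randomness independent of $W$ may be included in $\mcl F_0$.

Put $\Xi_t:=\Theta c_t\Theta$. The asymptotic covariance matrix, indexed by pairs $i\le j$ and $i'\le j'$, is
\[
\mf V^{(i,j),(i',j')}:=\kappa\int_0^1\bigl(\Xi_t^{ii'}\Xi_t^{jj'}+\Xi_t^{ij'}\Xi_t^{ji'}\bigr)dt .
\]
Let $\mf S:=\diag(\mf V)^{1/2}$ and $\mf R:=\mf S^{-1}\mf V\mf S^{-1}$. We need one of two non-degeneracy conditions.
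\begin{enumerate}[label={\normalfont[D\arabic*]},itemsep=0pt]
\item\label{D1} $1/\int_0^1\Lambda_{\min}(c_t)dt=O_p(1)$.
\item\label{D2} $\max_\alpha1/\mf V^{\alpha\alpha}=O_p(1)$ and $(\ell\log n)^3=o(n)$.
\end{enumerate}
Like the corresponding assumption of \cite{K}, the second condition allows $c_t$ to be singular at all times.

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A2}, \ref{C1}--\ref{C3}, and either \ref{D1} or \ref{D2}. Suppose that $\delta_n$ in \eqref{delta} tends to $0$. Then the estimator \eqref{Sigmahat} satisfies \ref{B1}. For any pilot satisfying \ref{B2}, the vector $F_n:=\sqrt n\vech(\hat T-\Theta)$ satisfies
\begin{equation}\label{main}
\rho\bigl(\cL(F_n\mid\cG),\cN(\mf V)\bigr)\to^p0\qquad\text{and}\qquad\rho\bigl(\cL(\mf S^{-1}F_n\mid\cG),\cN(\mf R)\bigr)\to^p0 .
\end{equation}
In particular, \eqref{main} holds for the CLIME pilot whenever $\lambda_n^{-1}\sqrt{\ell/n}\to^p0$ and $\dn\lambda_n^2\sqrt{n\ell}\to^p0$, and such $\lambda_n$ exist.
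\end{theorem}

Let $\zeta$ be a standard Gaussian vector independent of $\mcl F$. Taking expectations in \eqref{main} gives approximations of the form proved in \cite{K}:
\begin{equation}\label{uncond}
\rho\bigl(\cL(F_n),\cL(\mf V^{1/2}\zeta)\bigr)\to0,\qquad\rho\bigl(\cL(\mf S^{-1}F_n),\cL(\mf S^{-1}\mf V^{1/2}\zeta)\bigr)\to0 .
\end{equation}

If the blocks are long, demeaning has no first-order effect and can be omitted.

\begin{corollary}\label{cor:plain}
If in addition $\dn\ell^2=o(k)$, then Theorem \ref{thm:main} remains true with $\Q$ replaced by $\RC_n$ in \eqref{Sigmahat}.
\end{corollary}

Next we compute $\eps_n$ for a class of stochastic volatility models with arbitrary leverage.

\begin{proposition}\label{prop:example}
Fix $L\ge1$ and $H\in(0,1/2]$. Let
\[
\sigma_t=\diag\bigl(f_1(V^1_t),\dots,f_d(V^d_t)\bigr)B,\qquad V_t^j=J^j_t+\int_0^tK_j(t-s)\,w_j^\top dW_s .
\]
Here $B$ is non-random with $\opnorm B_2\le L$, the $w_j$ are non-random unit vectors, and the $f_j:\mathbb R\to[1/L,L]$ are $L$-Lipschitz. The paths $J^j$ are c\`adl\`ag and $\mcl F_0$-measurable, and the largest of their total variations is $O_p(1)$. The non-random kernels $K_j$ vanish on $(-\infty,0]$ and satisfy $\int_0^1|K_j(t)-K_j(t-h)|^2dt\le Lh^{2H}$ for $0<h\le1$. Then \ref{C3} holds with $\eps_n=m^{-H}\sqrt\ell+m^{-1/3}$. The second term can be dropped if the $J^j$ are constant in time.
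\end{proposition}

In this model $\sup_t\opnorm{c_t}_2\le L^4$. Conditions \ref{A1}, \ref{A2} and \ref{D1} hold if, for example, $BB^\top$ is block diagonal with blocks of size at most $\dn+1$ and eigenvalues bounded away from zero. For $H=1/2$, which covers the Ornstein--Uhlenbeck kernel,
\[
k\,\dn^2(\log d)^3=o(n)\quad\text{implies}\quad\delta_n\to0 .
\]
Thus $\dn^2(\log d)^3=o(n)$ suffices if $k$ is fixed or diverges slowly enough. The rough kernel $t^{H-1/2}$ with $H<1/2$ gives an unbounded Malliavin derivative. For fixed $k$ it is covered under the additional condition $\dn\ell^3=o(n^{2H})$, which is automatic if $H>1/4$ and $d$ grows polynomially.

\begin{rmk}[Comparison to Koike \cite{K}]\label{rmk:compare}
With the CLIME pilot, restrictions (i)--(iv) of the Introduction are replaced by \ref{C2} and $\delta_n\to0$. With the graphical Lasso pilot, Corollary \ref{cor:plain} concerns exactly the estimator of \cite{K}. Restriction (i) then remains, but (ii)--(iv) do not. For example, in Proposition \ref{prop:example} with $H=1/2$ and no jumps, the corollary applies if $\dn\ell^2=o(k)$ and $k\dn\ell^3=o(n)$. For bounded degree this corresponds to the exponent $5$ in place of $13$.

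The Malliavin condition of \cite{K} does not formally imply our assumptions, because it allows coefficients and Malliavin derivatives that oscillate on the scale $1/n$. We make no claim about such models.
\end{rmk}

\begin{rmk}[Convergence rate in operator norms]
In the CLIME case, Theorem \ref{thm:main} gives $\|\hat T-\Theta\|_{\ell_\infty}=O_p(\sqrt{\ell/n})=o_p(\lambda_n)$. Set to zero the entries of $\hat T$ of modulus at most $\lambda_n$. With probability tending to one, the result is a symmetric matrix that vanishes off the support of $\Theta$ and has entry-wise error at most $2\lambda_n$. Its error in every $\ell_w$-operator norm is then at most $4\dn\lambda_n$, and it is positive definite. This rate can be taken arbitrarily close to $\dn\sqrt{(\log d)/n}$, the rate asked for in \cite[Remark 4.1]{K}.
\end{rmk}

\subsection{Feasible inference}

Let $k$ be odd. Put $\hat y^j_{ba}:=\hat\theta_j^\top\eta_{ba}(\hat Z)$ and $\hat\chi_{ba}:=(\hat y^i_{ba}\hat y^j_{ba})_{i\le j}$. We estimate $\mf V$ from differences, in the spirit of \cite{K}:
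\[
\hat{\mf V}:=\frac\kappa N\sum_{b=1}^m\sum_{a=1}^{(k-1)/2}(\hat\chi_{b,2a}-\hat\chi_{b,2a-1})(\hat\chi_{b,2a}-\hat\chi_{b,2a-1})^\top .
\]
Let $\hat{\mf S}:=\diag(\hat{\mf V})^{1/2}$ and $\hat{\mf R}:=\hat{\mf S}^{-1}\hat{\mf V}\hat{\mf S}^{-1}$. No further rate condition is needed.

\begin{theorem}\label{thm:feasible}
Suppose that the assumptions of Theorem \ref{thm:main} hold with \ref{D1}, that the pilot satisfies \ref{B2}, and that $k$ is odd.
\begin{enumerate}[label={\normalfont(\alph*)},itemsep=0pt]
\item $\|\hat{\mf V}-\mf V\|_{\ell_\infty}=o_p(1/\ell)$ and $\rho\bigl(\cL(\hat{\mf S}^{-1}F_n\mid\cG),\cN(\hat{\mf R})\bigr)\to^p0$.
\item Fix $\varrho\in(0,1)$ and let $\mcl K$ be a non-empty non-random set of pairs $i\le j$. Let $\hat q$ be the $\varrho$-quantile of $\max_{\alpha\in\mcl K}|z^\alpha|$ under $z\sim\cN(\hat{\mf R})$. Then
\[
P\Bigl(\sqrt n\,|\hat T^{ij}-\Theta^{ij}|\le\hat q\,\hat{\mf S}^{(i,j),(i,j)}\ \text{ for all }(i,j)\in\mcl K\Bigr)\to\varrho .
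\]
\end{enumerate}
\end{theorem}

\section{Optimality}\label{sec:opt}

The condition $\delta_n\to0$ cannot be weakened by a better choice of estimator.

\begin{theorem}\label{thm:lower}
Let $d$, $k$, $\dn$ and $\eps_n\ge0$ be any sequences such that $\dn\le d^{1/2-\gamma}$ for a fixed $\gamma\in(0,1/2)$ and $\delta_n\not\to0$. Then there are two sequences of models with the following properties.
\begin{enumerate}[label={\normalfont(\alph*)},itemsep=0pt]
\item Both have $r=0$, $\mu=0$ and all eigenvalues of $c_t$ in $[1/2,3/2]$. Both satisfy \ref{A1}--\ref{A2}, \ref{C1}--\ref{C3} and \ref{D1} with the given $\dn$ and $\eps_n$.
\item If $\hat T$ is any sequence of estimators, each of the two convergences in \eqref{uncond} fails for at least one of the two sequences of models.
\end{enumerate}
\end{theorem}

\begin{rmk}
For $\eps_n=0$, the theorem says that $\dn^2(\log d)^3=o(n)$ is necessary. The proof hides many copies of the star-shaped perturbation that Ren et al.\ \cite{RSZZ} use for one entry. Joint approximation thus costs exactly a factor $\sqrt{\log d}$ in the admissible degree, compared with marginal approximation. For $\eps_n=1$, the theorem says that no estimator works for all bounded adapted volatilities, even if $\dn=1$ and $d$ diverges arbitrarily slowly.
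\end{rmk}

The next result shows that the graphical Lasso cannot replace CLIME in the last sentence of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:glasso}
Let $\dn<d$, $v:=e_1+\dn^{-1/2}(e_2+\dots+e_{\dn+1})$ and $\Theta:=I_d+vv^\top$. Let $r=0$ and $Z=\Theta^{-1/2}W$, and let $\hat\Sigma$ be $\Q(Z,Z)$ or $\RC_n(Z,Z)$. Suppose
\[
\lambda_n^{-1}\sqrt{\ell/n}\to^p0,\qquad\dn\lambda_n\to^p0,\qquad\dn^2\lambda_n^2\sqrt n\to^p\infty .
\]
Then the de-biased weighted graphical Lasso satisfies $\sqrt n(\hat T^{11}-\Theta^{11})\to^p-\infty$.
\end{proposition}

Here the eigenvalues of $\Theta$ lie in $[1,3]$ and $s(\Theta)=\dn(\dn+1)$. So the condition in Proposition \ref{prop:pilot}(b) is sharp up to the factor $\sqrt\ell$. For $d=n$ and $\dn=\lceil n^{1/4}\rceil$ we have $\delta_n\to0$ with $\eps_n=0$, yet the de-biased graphical Lasso fails for all penalties with $\sqrt{\ell/n}\ll\lambda_n\ll n^{-1/4}$.

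\section{Conclusion}\label{sec:concl}

We have shown that a single condition, $\delta_n\to0$, decides whether simultaneous mixed normal inference on a sparse precision matrix of high-frequency data is possible. De-biased CLIME based on block-demeaned returns works throughout this range, with data-driven critical values.

The characterization has two limits. Necessity is proved for $\dn\le d^{1/2-\gamma}$ only. If \ref{D1} fails, sufficiency needs the additional condition $(\log d\log n)^3=o(n)$, which is inherited from \cite{CCKK}. We have not studied the finite sample choice of $k$ and $\lambda_n$, nor noisy or asynchronous observations.

\appendix

\section*{Appendix: Proofs}

\section{Probability inequalities}

We use Bernstein's inequality, Gaussian concentration and the usual bounds on nets without comment; see \cite{Ver}. We also use two further known facts. The first is the Maurey--Pisier inequality \cite[Theorem 2.2]{Pis}: for a polynomial $f$ of a standard Gaussian vector and $s\ge2$,
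\begin{equation}\label{pisier}
\|f-\E f\|_s\le C\sqrt s\,\bigl\||\nabla f|\bigr\|_s .
\end{equation}
The second is Nazarov's inequality \cite{CCKn}. Let $G\sim\cN(V)$ in $\mathbb R^p$, with $p\ge2$ and $\min_\alpha V^{\alpha\alpha}\ge1/L$. For any $y\in\mathbb R^p$, the variable $\max_\alpha(G^\alpha-y^\alpha)$ falls in a given interval of length $t$ with probability at most $Ct\sqrt{L\log p}$. Applying this to $(G,-G)$, we get, for any random vectors $F,F'$ and $t>0$,
\begin{equation}\label{perturb}
\rho(\cL(F'),\cN(V))\le\rho(\cL(F),\cN(V))+P(\|F-F'\|_{\ell_\infty}>t)+Ct\sqrt{L\log p}.
\end{equation}

\begin{lemma}\label{lem:dom}
Let $\xi_1,\dots,\xi_\nu\ge0$ satisfy $P(\xi_h>y\mid\xi_1,\dots,\xi_{h-1})\le2e^{-y^2/2}$ for $y\ge0$. Let $\Psi$ be a seminorm on $\mathbb R^\nu$ that is a non-decreasing function of $|z^1|,\dots,|z^\nu|$ and satisfies $\Psi(z)\le|z|$. Let $G$ be standard Gaussian in $\mathbb R^\nu$. Then, for $x>0$, $\Psi(\xi)\le C(\E\Psi(G)+\sqrt x)$ with probability at least $1-e^{-x}$.
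\end{lemma}

\begin{proof}
We have $P(2+2|G^1|>y)\ge\min\{1,2e^{-y^2/2}\}$. By successive conditional quantile transforms, we can therefore realize $G$ on an extension of the probability space so that $\xi_h\le2+2|G^h|$ for all $h$. Then $\Psi(\xi)\le2\Psi(1,\dots,1)+2\Psi(G)$. Jensen's inequality gives $\Psi(1,\dots,1)\le\sqrt{\pi/2}\,\E\Psi(G)$. Since $\Psi$ is $1$-Lipschitz, Gaussian concentration completes the proof.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $U=\int g^\top dW$ and $U'=\int g'^\top dW$, where $g,g'$ are progressively measurable, $|g_t|\vee|g'_t|\le1$ and $\int_0^1|g_t|^3dt\le\eps^3$. For $\nu\in\mathbb N$ and $x>0$, with probability at least $1-6e^{-x}$,
\[
|\RC_\nu(U,U')-[U,U']_1|\le C\bigl(\eps\sqrt{x/\nu}+x/\nu\bigr).
\]
Consequently, $|\Q(U,U')-[U,U']_1|\le C(\eps\sqrt{x/n}+x/n)$ with probability at least $1-12e^{-x}$.
\end{lemma}

\begin{proof}
Put $t_h:=h/\nu$. For $t\in(t_{h-1},t_h]$, let $\psi_t:=U_t-U_{t_{h-1}}$ and $\psi'_t:=U'_t-U'_{t_{h-1}}$. By It\^o's formula, the quantity to be bounded is $\int\psi\,dU'+\int\psi'dU$. We bound the quadratic variations of these two integrals.

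The first is at most $I:=\int_0^1\psi_t^2dt$. By It\^o's formula again,
\[
I=\sum_h\int_{t_{h-1}}^{t_h}(t_h-t)\bigl(|g_t|^2dt+2\psi_tdU_t\bigr)\le\eps^2/\nu+\Lambda_1,
\]
where $\Lambda$ is a continuous martingale with $[\Lambda,\Lambda]_1\le4I/\nu^2$. The exponential supermartingale with parameter $\nu^2/4$ shows that $\Lambda_1\le I/2+4x/\nu^2$ with probability at least $1-e^{-x}$. On this event $I\le2\eps^2/\nu+8x/\nu^2$.

For the second, put $\xi_h:=\sqrt\nu\sup_{t\in(t_{h-1},t_h]}|\psi'_t|$ and $w_h:=\nu\int_{t_{h-1}}^{t_h}|g_t|^2dt$. The $\xi_h$ satisfy the hypothesis of Lemma \ref{lem:dom}. By Jensen's inequality, $(w_h)$ belongs to
\[
\mcl W:=\Bigl\{w\in[0,1]^\nu:\sum_hw_h^{3/2}\le\nu\eps^3\Bigr\}.
\]
Let $\Psi(z):=\sup_{w\in\mcl W}(\sum_hw_h(z^h)^2)^{1/2}$. Then $\Psi(z)\le|z|$. H\"older's inequality gives $\Psi(z)\le\eps\nu^{1/3}\|z\|_{\ell_6}$, so $\E\Psi(G)\le C\eps\sqrt\nu$. Hence, with probability at least $1-e^{-x}$,
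\[
\int_0^1\psi_t'^2|g_t|^2dt\le\nu^{-2}\Psi(\xi)^2\le C(\eps^2/\nu+x/\nu^2).
\]

A continuous martingale $\Lambda$ starting at $0$ satisfies $P(|\Lambda_1|>\sqrt{2xv},\,[\Lambda,\Lambda]_1\le v)\le2e^{-x}$. This proves the first claim. The second follows from the cases $\nu=n$ and $\nu=m$, by \eqref{Q} and $(k-1)m\ge n/2$.
\end{proof}

\section{Proofs for Section \ref{sec:abstract}}

\subsection{Proof of Lemma \ref{lem:linear}}

Insert $\hat\theta_j=\theta_j+\Delta_j$ and $\hat\Sigma\theta_j=e_j+\cE\theta_j$ in \eqref{debias}. This gives
\begin{equation}\label{identity}
\hat T^{ij}-\Theta^{ij}+\theta_i^\top\cE\theta_j=-\Delta_i^\top\cE\theta_j-\Delta_j^\top\cE\theta_i-\Delta_i^\top\hat\Sigma\Delta_j .
\end{equation}
Each of the first two terms on the right has modulus at most $\max_j\|\Delta_j\|_{\ell_1}\|\cE\Theta\|_{\ell_\infty}$. By the Schwarz inequality, the third has modulus at most $\max_j\Delta_j^\top\hat\Sigma\Delta_j$. \qed

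\subsection{Proof of Proposition \ref{prop:pilot}}

(a) We have $\dn\lambda_n\ell=(\dn\lambda_n^2\sqrt{n\ell})(\lambda_n^{-1}\sqrt{\ell/n})\to^p0$. In particular $\dn\|\cE\|_{\ell_\infty}\to^p0$. With probability tending to one, every $\theta_j$ satisfies the CLIME constraint and has at most $2\dn$ non-zero entries. Then $\|\hat\Sigma\Delta_j\|_{\ell_\infty}\le2\lambda_n$ and $\|\hat\theta_j\|_{\ell_1}\le\|\theta_j\|_{\ell_1}$. By the latter inequality, at least half of the $\ell_1$-norm of $\Delta_j$ lies on the support of $\theta_j$, so $\|\Delta_j\|_{\ell_1}^2\le8\dn|\Delta_j|^2$. Thus
\[
\bigl(\Lambda_{\min}(\Sigma)-8\dn\|\cE\|_{\ell_\infty}\bigr)|\Delta_j|^2\le\Delta_j^\top\hat\Sigma\Delta_j\le2\lambda_n\|\Delta_j\|_{\ell_1}\le2\lambda_n\sqrt{8\dn}\,|\Delta_j| .
\]
It follows that $\max_j\|\Delta_j\|_{\ell_1}=O_p(\dn\lambda_n)$ and $\max_j\Delta_j^\top\hat\Sigma\Delta_j=O_p(\dn\lambda_n^2)$, which gives \ref{B2}.

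(b) As above, $s_n\lambda_n\ell\to^p0$. Let $D:=\diag(\Sigma)^{1/2}$ and $\hat D:=\diag(\hat\Sigma)^{1/2}$. We use \cite[Proposition 2.1]{K}. It states that if \ref{A1} holds, $s(\Theta)=O_p(s_n)$, $\|\cE\|_{\ell_\infty}=o_p(\lambda_n)$ and $s_n\lambda_n\to^p0$, then
\[
\opnorm{\hat\Theta-\Theta}_1=O_p(s_n\lambda_n),\qquad\|\hat D\hat\Theta\hat D-D\Theta D\|_{\ell_2}=O_p(\sqrt{s_n}\lambda_n).
\]
The first bound gives the first half of \ref{B2}. Since $\opnorm{\hat D-D}_2=o_p(\lambda_n)$, the second gives $\max_j|\Delta_j|=O_p(\sqrt{s_n}\lambda_n)$. Hence, uniformly in $j$,
\[
\Delta_j^\top\hat\Sigma\Delta_j\le\Lambda_{\max}(\Sigma)|\Delta_j|^2+\|\cE\|_{\ell_\infty}\|\Delta_j\|_{\ell_1}^2=O_p(s_n\lambda_n^2),
\]
which is the second half. \qed

\subsection{Proof of Proposition \ref{prop:stein}}

Let $G\sim\cN(V)$ be independent of $(F,\tau)$, and put $\Delta:=\E\|\tau-V\|_{\ell_\infty}$. Replace $F$ by $(F,-F)$ and $G$ by $(G,-G)$. This leaves $\Delta$ unchanged, and $\Var(G^\alpha-G^{\alpha'})\ge1/L$ for all $\alpha\neq\alpha'$. It now suffices to compare $P(\phi(F)\le0)$ with $P(\phi(G)\le0)$, where $\phi(z):=\max_\alpha(z^\alpha-y^\alpha)$ and $y\in\mathbb R^{2p}$ is arbitrary.

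We enclose $\phi$ between two smooth functions. For $\gamma>0$, put
\[
S_\gamma(z):=\sum_\alpha e^{\gamma(z^\alpha-y^\alpha)},\qquad\pi_\alpha(z):=\frac{e^{\gamma(z^\alpha-y^\alpha)}}{S_\gamma(z)},\qquad\phi_+:=\frac1\gamma\log S_\gamma,\qquad\phi_-:=\frac1\gamma\log\frac{S_{2\gamma}}{S_\gamma}.
\]
The function $\phi_+$ is the smooth maximum used in \cite{CCK13}. We have $\phi_-\le\phi\le\phi_+$ and $\gamma(\phi_+-\phi_-)=-\log\sum_\alpha\pi_\alpha^2$. Differentiation gives $\sum_\alpha|\partial_\alpha\phi_\pm|\le3$ and $\sum_{\alpha,\alpha'}|\partial_{\alpha\alpha'}\phi_\pm|\le10\gamma$.

The two functions are close at $G$. Indeed, Gaussian integration by parts, in the form familiar from spin glass theory, gives
\[
C_L\sqrt{\log p}\ge\E\sum_\alpha G^\alpha\pi_\alpha=\frac\gamma2\sum_{\alpha,\alpha'}\Var(G^\alpha-G^{\alpha'})\E[\pi_\alpha\pi_{\alpha'}]\ge\frac\gamma{2L}\E\Bigl[1-\sum_\alpha\pi_\alpha^2\Bigr],
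\]
where $\pi_\alpha=\pi_\alpha(G)$. By Markov's inequality,
\begin{equation}\label{gap}
P\bigl(\phi_+(G)-\phi_-(G)>1/\gamma\bigr)\le C_L\sqrt{\log p}/\gamma .
\end{equation}

Fix a smooth function $\chi$ with $1_{(-\infty,0]}\le\chi\le1_{(-\infty,1]}$. Let $f$ be $\chi(\gamma\phi_-)$ or $\chi(\gamma\phi_++1)$. Then $\sum_{\alpha,\alpha'}|\partial_{\alpha\alpha'}f|\le C\gamma^2$. Differentiate $t\mapsto\E f(\sqrt tF+\sqrt{1-t}G)$ and use the Stein kernels of $F$ and $G$ to get
\[
|\E f(F)-\E f(G)|=\frac12\Bigl|\int_0^1\sum_{\alpha,\alpha'}\E\bigl[\partial_{\alpha\alpha'}f(\sqrt tF+\sqrt{1-t}G)(\tau-V)^{\alpha\alpha'}\bigr]dt\Bigr|\le C\gamma^2\Delta .
\]
Since $\chi(\gamma\phi_++1)\le1_{\{\phi\le0\}}\le\chi(\gamma\phi_-)$, we obtain
\[
P(\phi_+(G)\le-1/\gamma)-C\gamma^2\Delta\le P(\phi(F)\le0)\le P(\phi_-(G)\le1/\gamma)+C\gamma^2\Delta .
\]
By \eqref{gap} and Nazarov's inequality, both Gaussian probabilities are within $C_L\sqrt{\log p}/\gamma$ of $P(\phi(G)\le0)$. Take $\gamma=(\log p)^{1/6}\Delta^{-1/3}$, or let $\gamma\to\infty$ if $\Delta=0$. The last claim holds because $V'$ is a Stein kernel of a vector with law $\cN(V')$. \qed

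\section{Proofs for Section \ref{sec:rc}}

Put $x_n:=\dn\ell$. The conditions $\delta_n\to0$ and $r^2\ell=o(n)$ say that
\begin{equation}\label{rates}
\eps_n\sqrt{x_n/n}+(x_n+r)/n=o((n\ell)^{-1/2}).
\end{equation}
They imply $\eps_n\ell\to0$, $\ell^3=o(n)$ and $(x_n+r)^2=o(n)$. Define
\[
M:=\int\sigma dW,\quad\bar M:=\int\bar\sigma dW,\quad\tilde M:=\int\tilde\sigma dW,\quad A:=\int\mu\,dt,\quad\tilde A:=\int\tilde\mu\,dt .
\]
We also write $\D(U,V):=\Q(U,V)-[U,V]_1$, $\bar\Sigma:=[\bar M,\bar M]_1$ and $\bar\cE:=\D(\bar M,\bar M)$.

\subsection{Proof of Theorem \ref{thm:main}}

The first lemma replaces $Z$ by $\bar M$. Its bounds are uniform over sparse directions, so they can be applied to the random columns of $\Theta$.

\begin{lemma}\label{lem:reduce}
Under the assumptions of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}[label={\normalfont(\alph*)},itemsep=0pt]
\item $\|\bar\cE\|_\cU=O_p(\sqrt{x_n/n})$ and $\|\Q(M-\bar M,M-\bar M)\|_\cU=O_p(\eps_n^2+x_n/n)$.
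\item $\opnorm{\Q(X,X)}_2=O_p(1)$ and $\sup_{u\in\cU}|(\hat\beta-\beta)^\top u|=O_p(\sqrt{(x_n+r)/n})$.
\item $\|\cE-\bar\cE\|_\cU=o_p((n\ell)^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first explain how Lemma \ref{lem:mart} is applied. Take a $1/4$-net of each of the coordinate balls whose union is $\cU$. Together these nets have at most $(9d)^{4\dn}=e^{O(x_n)}$ points. The unit ball of $\mathbb R^r$ has a $1/4$-net with at most $9^r$ points. The supremum of the modulus of a bilinear form over two such sets is at most twice its maximum over the nets.

For $u$ in the net, consider $g=(\sigma-\bar\sigma)^\top u$. Multiply $g_t$ by the indicator of
\[
\Bigl\{|g_t|\le L,\ \int_0^t|g_s|^3ds\le L^3\eps_n^3\Bigr\}.
\]
After division by $L$, the result satisfies the hypothesis of Lemma \ref{lem:mart} with $\eps=\eps_n$. By \ref{C1} and \ref{C3}, for large $L$ and $n$ the truncation changes none of these integrands, except on an event of arbitrarily small probability. By the local property of It\^o integrals, the same is true of their integrals. The integrands coming from $\sigma$, $\bar\sigma$ and $\tilde\sigma$ are treated likewise with $\eps=1$. We then take $x$ to be a large multiple of $x_n$, or of $x_n+r$, and use the union bound.

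This yields
\begin{gather}
\|\D(M,M)\|_\cU+\|\D(\bar M,\bar M)\|_\cU=O_p(\sqrt{x_n/n}),\label{D-one}\\
\|\D(M-\bar M,M)\|_\cU+\|\D(M-\bar M,\bar M)\|_\cU=O_p(\eps_n\sqrt{x_n/n}+x_n/n),\label{D-two}\\
\opnorm{\D(\tilde M,\tilde M)}_2+\sup_{u\in\cU}|\D(\tilde M,M)u|=O_p(\sqrt{(x_n+r)/n}).\label{D-three}
\end{gather}
Since $\|[M-\bar M,M-\bar M]_1\|_\cU=O_p(\eps_n^2)$, claim (a) follows. Also, \eqref{D-two} and \eqref{rates} give
\begin{equation}\label{step1}
\|\D(M,M)-\bar\cE\|_\cU=o_p((n\ell)^{-1/2}).
\end{equation}

Next we treat the drifts. By \eqref{Q}, $\Q$ is a positive semidefinite bilinear form on scalar processes, and $\Q(U,U)\le2\RC_n(U,U)$. The contrasts of $\int\bar\mu\,dt$ vanish. So \ref{C2} gives
\[
\|\Q(A,A)\|_\cU\le\frac2n\sup_{u\in\cU}\int_0^1|u^\top(\mu_t-\bar\mu_t)|^2dt=o_p(1/(n\ell)).
\]
As $\|\Q(M,M)\|_\cU=O_p(1)$, the Schwarz inequality yields
\begin{equation}\label{step2}
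\|\Q(Z,Z)-\Q(M,M)\|_\cU=o_p((n\ell)^{-1/2}).
\end{equation}
By \ref{C1}, $\opnorm{\Q(\tilde A,\tilde A)}_2=O_p(r/n)$. Together with \eqref{D-three}, $[X,Z]_1=0$ and the Schwarz inequality, this gives
\[
\opnorm{\Q(X,X)-[X,X]_1}_2+\sup_{u\in\cU}|\Q(X,Z)u|=O_p(\sqrt{(x_n+r)/n}).
\]
In particular, $\Q(X,X)$ and its inverse have spectral norm $O_p(1)$. Now
\[
\hat\beta-\beta=\Q(Z,X)\Q(X,X)^{-1},\qquad\hat\Sigma=\Q(Z,Z)-\Q(Z,X)\Q(X,X)^{-1}\Q(X,Z).
\]
The first identity proves (b). The second gives $\|\hat\Sigma-\Q(Z,Z)\|_\cU=O_p((x_n+r)/n)$. With \eqref{rates}, \eqref{step1} and \eqref{step2}, this proves (c).
\end{proof}

The matrix $\bar\Sigma$ need not have a sparse inverse, so we construct a substitute for it.

\begin{lemma}\label{lem:thetabar}
Under the assumptions of Theorem \ref{thm:main}, there are $\cG$-measurable vectors $\bar\theta_1,\dots,\bar\theta_d$, each with at most $\dn+1$ non-zero entries, such that $\max_j|\bar\theta_j-\theta_j|=O_p(\eps_n)$.
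\end{lemma}

\begin{proof}
By \ref{C1}, \ref{C3} and the Schwarz inequality, $\|\Sigma-\bar\Sigma\|_\cU=O_p(\eps_n)$. Consider the $\cG$-measurable event that all principal submatrices of $\bar\Sigma$ of order at most $\dn+1$ are positive definite. Its probability tends to one. On this event, let $\bar\theta_j$ minimize $u^\top\bar\Sigma u-2u^j$ among the vectors with at most $\dn+1$ non-zero entries, breaking ties by a fixed ordering of the supports. Otherwise put $\bar\theta_j:=0$.

If $\mf d(\Theta)\le\dn$, then $\theta_j$ is a competitor. For $v:=\bar\theta_j-\theta_j$, this gives
\[
v^\top\bar\Sigma v\le2v^\top(e_j-\bar\Sigma\theta_j)=2v^\top(\Sigma-\bar\Sigma)\theta_j .
\]
Since $v$ has at most $4\dn$ non-zero entries, we get
\[
\bigl(\Lambda_{\min}(\Sigma)-\|\Sigma-\bar\Sigma\|_\cU\bigr)|v|\le2\|\Sigma-\bar\Sigma\|_\cU/\Lambda_{\min}(\Sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
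\textit{Step 1: conditional structure.} Put $g_{ba}:=\eta_{ba}(W)$. The contrasts are orthonormal and orthogonal to the block sums, and $W$ is independent of $\mcl F_0$. So the $g_{ba}$ are i.i.d.\ standard Gaussian vectors, independent of $\cG$. Since $\bar\sigma$ is coarse, $\eta_{ba}(\bar M)=\bar\sigma_bg_{ba}$, and hence
\[
\bar\cE=\frac1N\sum_{b,a}\bar\sigma_b(g_{ba}g_{ba}^\top-I_{d'})\bar\sigma_b^\top .
\]
The vectors $\bar\sigma_b^\top e_j$ and $\bar\sigma_b^\top\bar\theta_j$ are $\cG$-measurable, and the largest of their norms is $O_p(1)$. Bernstein's inequality, applied conditionally on $\cG$, gives
\begin{equation}\label{bern}
\max_{i,j}\bigl(|e_i^\top\bar\cE e_j|+|e_i^\top\bar\cE\bar\theta_j|+|\bar\theta_i^\top\bar\cE\bar\theta_j|\bigr)=O_p(\sqrt{\ell/n}).
\end{equation}
By Lemmas \ref{lem:reduce}--\ref{lem:thetabar} and \eqref{rates},
\[
\max_{i,j}|\theta_i^\top\cE\theta_j-\bar\theta_i^\top\bar\cE\bar\theta_j|\le O_p(1)\|\cE-\bar\cE\|_\cU+O_p(\eps_n)\|\bar\cE\|_\cU=o_p((n\ell)^{-1/2}).
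\]
The same bound holds for $e_i^\top\cE\theta_j-e_i^\top\bar\cE\bar\theta_j$ and for $e_i^\top(\cE-\bar\cE)e_j$. This proves \ref{B1}. Put $\bar F:=-\sqrt n(\bar\theta_i^\top\bar\cE\bar\theta_j)_{i\le j}$. Lemma \ref{lem:linear} and \eqref{bern} now give
\begin{equation}\label{FFbar}
\|F_n-\bar F\|_{\ell_\infty}=o_p(\ell^{-1/2}),\qquad\|\bar F\|_{\ell_\infty}=O_p(\sqrt\ell).
\end{equation}

\textit{Step 2: covariance matrices.} For $\alpha=(i,j)$, define
\[
h_\alpha(t):=\sqrt{\kappa/2}\;\sigma_t^\top(\theta_i\theta_j^\top+\theta_j\theta_i^\top)\sigma_t ,
\]
and define $\bar h_\alpha$ in the same way from $\bar\sigma,\bar\theta_i,\bar\theta_j$. We regard them as elements of $L^2([0,1];\mathbb R^{d'\times d'})$, with norm $\|\cdot\|$. The Gram matrix of $(h_\alpha)$ is $\mf V$. The Gram matrix $\bar{\mf V}$ of $(\bar h_\alpha)$ is the conditional covariance matrix of $\bar F$ given $\cG$. Define $\bar{\mf S},\bar{\mf R}$ from $\bar{\mf V}$ as $\mf S,\mf R$ were defined from $\mf V$.

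The vectors $\sigma_t^\top\theta_j$ and $\bar\sigma_t^\top\bar\theta_j$ are $O_p(1)$ uniformly in $t$ and $j$. Their distance in $L^2(dt)$ is $O_p(\eps_n)$ uniformly in $j$. Therefore
\begin{equation}\label{gram}
\max_\alpha\|h_\alpha\|=O_p(1),\qquad\max_\alpha\|h_\alpha-\bar h_\alpha\|+\|\mf V-\bar{\mf V}\|_{\ell_\infty}=O_p(\eps_n)=o_p(1/\ell).
\end{equation}
For a vector $z=(z^{(i,j)})_{i\le j}$, the matrix $H:=\sum_{i\le j}z^{(i,j)}(e_ie_j^\top+e_je_i^\top)$ satisfies $\|H\|_{\ell_2}^2\ge2|z|^2$. Hence
\begin{equation}\label{nondeg}
z^\top\mf Vz=\frac\kappa2\int_0^1\|\sigma_t^\top\Theta H\Theta\sigma_t\|_{\ell_2}^2dt\ge\frac{|z|^2}{\Lambda_{\max}(\Sigma)^4}\int_0^1\Lambda_{\min}(c_t)^2dt .
\end{equation}
By \eqref{gram}--\eqref{nondeg}, $\max_\alpha1/\bar{\mf V}^{\alpha\alpha}=O_p(1)$ under either non-degeneracy condition. Under \ref{D1}, $\bar{\mf V}$ and $\bar{\mf R}$ are moreover $L$-separated for a $\cG$-measurable $L=O_p(1)$.

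\textit{Step 3: Gaussian approximation of $\bar F$.} We claim that
\begin{equation}\label{clt}
\rho\bigl(\cL(\bar F\mid\cG),\cN(\bar{\mf V})\bigr)\to^p0 .
\end{equation}
Put $B_b^\alpha:=\frac12\bar\sigma_b^\top(\bar\theta_i\bar\theta_j^\top+\bar\theta_j\bar\theta_i^\top)\bar\sigma_b$, so that
\[
\bar F^\alpha=-\frac{\sqrt n}N\sum_{b,a}\bigl(g_{ba}^\top B^\alpha_bg_{ba}-\trace B^\alpha_b\bigr).
\]

Suppose first that \ref{D1} holds. For a standard Gaussian vector $g$ and a symmetric matrix $B$, we have $\E[(g^\top Bg-\trace B)\varphi(g)]=\E[(Bg)^\top\nabla\varphi(g)]$. Thus, given $\cG$, the vector $\bar F$ has the Stein kernel
\[
\tau^{\alpha\alpha'}:=\frac{2\kappa}N\sum_{b,a}(B_b^\alpha g_{ba})^\top(B_b^{\alpha'}g_{ba}),
\]
whose conditional mean is $\bar{\mf V}$. The $B_b^\alpha$ have rank at most two, and their norms are uniformly $O_p(1)$. So the summands are conditionally independent, with sub-exponential norms that are uniformly $O_p(1)$. Bernstein's inequality gives $\E[\|\tau-\bar{\mf V}\|_{\ell_\infty}\mid\cG]=O_p(\sqrt{\ell/n})$. As $\ell^3=o(n)$, Proposition \ref{prop:stein} yields \eqref{clt}.

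Under \ref{D2} we use \cite[Corollary 2]{CCKK} in the following form. Let $\xi_1,\dots,\xi_N$ be independent centered vectors in $\mathbb R^p$ whose coordinates have $\psi_1$-norm at most $K$, where $K\ge1$. Suppose that the covariance matrix $V$ of $N^{-1/2}\sum_h\xi_h$ has unit diagonal. Then
\[
\rho\Bigl(\cL\Bigl(N^{-1/2}\sum_h\xi_h\Bigr),\cN(V)\Bigr)\le CK\frac{\{\log(eN)\log(ep)\}^{3/2}}{\sqrt N}.
\]
Given $\cG$, this applies to $\bar{\mf S}^{-1}\bar F$ with $K=O_p(1)$. Since $\rho$ is invariant under positive diagonal scaling, \eqref{clt} follows.

\textit{Step 4: conclusion.} By \eqref{FFbar}, there are numbers $t_n=o(\ell^{-1/2})$ such that $P(\|F_n-\bar F\|_{\ell_\infty}>t_n\mid\cG)\to^p0$. Apply \eqref{perturb} conditionally on $\cG$ and use \eqref{clt}. This gives $\rho(\cL(F_n\mid\cG),\cN(\bar{\mf V}))\to^p0$.

Let $\mf S'$ be any random diagonal matrix with $\|\mf S'-\bar{\mf S}\|_{\ell_\infty}=o_p(1/\ell)$. Then \eqref{FFbar} gives $\|\mf S'^{-1}F_n-\bar{\mf S}^{-1}\bar F\|_{\ell_\infty}=o_p(\ell^{-1/2})$. Since $\bar{\mf S}$ is $\cG$-measurable, the same argument shows
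\begin{equation}\label{student}
\rho\bigl(\cL(\mf S'^{-1}F_n\mid\cG),\cN(\bar{\mf R})\bigr)\to^p0 .
\end{equation}
By \eqref{gram}, we may take $\mf S'=\mf S$.

Finally, fix $\omega\in\Omega$ and evaluate one isonormal Gaussian process at $(h_\alpha)$ and at $(\bar h_\alpha)$. This couples $\cN(\mf V)$ and $\cN(\bar{\mf V})$ with expected $\ell_\infty$-distance at most $C\sqrt\ell\max_\alpha\|h_\alpha-\bar h_\alpha\|=o_p(\ell^{-1/2})$. So \eqref{perturb} gives $\rho(\cN(\mf V),\cN(\bar{\mf V}))\to^p0$. Using $h_\alpha/\|h_\alpha\|$ and $\bar h_\alpha/\|\bar h_\alpha\|$ instead, we get $\rho(\cN(\mf R),\cN(\bar{\mf R}))\to^p0$. This proves \eqref{main}. The statement about CLIME follows from Proposition \ref{prop:pilot}(a).
\end{proof}

\subsection{Proof of Corollary \ref{cor:plain}}

The preceding proof uses only two properties of $\hat\Sigma$: positive semidefiniteness and Lemma \ref{lem:reduce}(c). We check the latter for the new estimator. By \ref{C1}, $\|\RC_\nu(A,A)\|_\cU=O_p(\dn/\nu)$. Lemma \ref{lem:mart}, applied as in Lemma \ref{lem:reduce}, and the Schwarz inequality give
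\[
\|\RC_\nu(Z,Z)-\Sigma\|_\cU=O_p(\sqrt{x_n/\nu}+x_n/\nu),\qquad\nu\in\{m,n\}.
\]
By \eqref{Q} and $\dn\ell^2=o(k)$, it follows that
\[
\|\RC_n(Z,Z)-\Q(Z,Z)\|_\cU=\frac{\|\RC_m(Z,Z)-\RC_n(Z,Z)\|_\cU}{k-1}=O_p\Bigl(\sqrt{\frac{x_n}{nk}}+\frac{x_n}n\Bigr)=o_p((n\ell)^{-1/2}).
\]
The bound \eqref{D-three} also holds with $\RC_n$ in place of $\Q$. The drifts contribute $O_p(\sqrt{(\dn+r)/n})$ to $\RC_n(X,X)$ and to $\RC_n(X,Z)u$. So the factor correction again has $\|\cdot\|_\cU$-norm $O_p((x_n+r)/n)$. Together with \eqref{step1} and \eqref{step2}, this gives the claim. \qed

\subsection{Proof of Theorem \ref{thm:feasible}}

(a) For an array $z=(z_{ba})$, put $|z|_q:=(N^{-1}\sum_{b,a}|z_{ba}|^q)^{1/q}$. For a scalar process $U$, we have $|\eta(U)|_2^2=\Q(U,U)$. For $q\in\{4,6\}$, Hardy's inequality gives
\[
|\eta(U)|_q\le C\Bigl(\frac1n\sum_{h=1}^n\bigl|\sqrt n(U_{h/n}-U_{(h-1)/n})\bigr|^q\Bigr)^{1/q}.
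\]
Apply Lemma \ref{lem:dom} with $\Psi=\|\cdot\|_{\ell_q}$, using nets and truncation as in Lemma \ref{lem:reduce}. Uniformly over $u\in\cU$, we find that $|\eta(u^\top M)|_q$ and $|\eta(u^\top\bar M)|_q$ are $O_p(1+\sqrt{x_n}\,n^{-1/q})$, while $|\eta(u^\top A)|_q=O_p(\sqrt{\dn/n})$. In the same way, $\sup_{|w|\le1}|\eta(w^\top X)|_q=O_p(\sqrt r)$. Since $\hat Z=Z-(\hat\beta-\beta)X$ and $r(x_n+r)=o(n)$, Lemma \ref{lem:reduce}(b) yields
\[
\mathsf m_q:=\sup_{u\in\cU}\bigl(|\eta(u^\top\hat Z)|_q+|\eta(u^\top\bar M)|_q\bigr)=O_p(1+\sqrt{x_n}\,n^{-1/q}).
\]
We have $x_n^2=o(n)$ and $x_n^{3/2}/\sqrt n\le\sqrt{\dn}\,\delta_n$. Hence $\mathsf m_4=O_p(1)$ and $\mathsf m_6^3=O_p(\sqrt{\dn})$.

Put $y^j:=\eta(\theta_j^\top\hat Z)$ and $\bar y^j:=\eta(\bar\theta_j^\top\bar M)$. Let $\mf V[y]$ and $\mf V[\bar y]$ be defined like $\hat{\mf V}$, with $y$ and $\bar y$ in place of $\hat y$. Each entry of these matrices is a signed sum of four averages of products of four factors. We replace the factors one at a time and use H\"older's inequality.

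First, \ref{B2} gives $\max_j|\hat y^j-y^j|_4\le\mathsf m_4\max_j\|\Delta_j\|_{\ell_1}=o_p(1/\ell)$. With the exponents $(4,4,4,4)$, we get $\|\hat{\mf V}-\mf V[y]\|_{\ell_\infty}=o_p(1/\ell)$.

Second, up to a constant in time,
\[
\theta_j^\top\hat Z-\bar\theta_j^\top\bar M=\theta_j^\top\{A+(M-\bar M)-(\hat\beta-\beta)X\}+(\theta_j-\bar\theta_j)^\top\bar M .
\]
So Lemmas \ref{lem:reduce}--\ref{lem:thetabar} give $\max_j|y^j-\bar y^j|_2=O_p(\eps_n+\sqrt{(x_n+r)/n})$. With the exponents $(2,6,6,6)$, we get
\[
\ell\,\|\mf V[y]-\mf V[\bar y]\|_{\ell_\infty}=O_p\Bigl(\delta_n+\sqrt{\dn r\ell^2/n}\Bigr)=o_p(1),
\]
because $\dn r\ell^2/n\le\delta_nr\sqrt{\ell/n}$.

Third, $\E[\mf V[\bar y]\mid\cG]=\bar{\mf V}$. Condition on $\cG$ and suppose $\max_{b,j}|\bar\sigma_b^\top\bar\theta_j|\le L$. An entry $f$ of $\mf V[\bar y]$ is a polynomial in $(g_{ba})$, and $|\nabla f|\le C_LN^{-1}\sum_j\|\bar y^j\|_{\ell_6}^3$, where $j$ runs over the four indices of the entry. By Gaussian concentration, the $L^{3s}$-norm of $\|\bar y^j\|_{\ell_6}$ is at most $C_L(N^{1/6}+\sqrt s)$. Thus \eqref{pisier} gives $\|f-\E f\|_s\le C_L(\sqrt{s/N}+s^2/N)$. There are at most $d^4$ entries, so taking $s=\ell$ shows that
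\[
\|\mf V[\bar y]-\bar{\mf V}\|_{\ell_\infty}=O_p(\sqrt{\ell/n}+\ell^2/n)=o_p(1/\ell).
\]

Together with \eqref{gram}, these three bounds prove the first claim. They also show that \eqref{student} holds for $\mf S'=\hat{\mf S}$, and that $\|\hat{\mf R}-\bar{\mf R}\|_{\ell_\infty}=o_p(1/\ell)$. Proposition \ref{prop:stein} then gives $\rho(\cN(\hat{\mf R}),\cN(\bar{\mf R}))\to^p0$, which proves the second claim.

(b) Let $\bar q(\cdot)$ be the quantile function of $\max_{\alpha\in\mcl K}|z^\alpha|$ under $\cN(\bar{\mf R})$. It is $\cG$-measurable, and the underlying distribution has no atoms. Fix a small $t>0$. Since $\rho(\cN(\hat{\mf R}),\cN(\bar{\mf R}))\to^p0$, we have $\bar q(\varrho-t)\le\hat q\le\bar q(\varrho+t)$ with probability tending to one. By \eqref{student},
\[
P\Bigl(\max_{\alpha\in\mcl K}|(\hat{\mf S}^{-1}F_n)^\alpha|\le\bar q(\varrho\pm t)\Bigm|\cG\Bigr)\to^p\varrho\pm t .
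\]
Take expectations and let $t\downarrow0$. \qed

\subsection{Proof of Proposition \ref{prop:example}}

Let $G^j:=V^j-J^j$ and $t_b:=(b-1)/m$. For $t\in\mcl I_b$, let $\bar G^j_t$ be obtained from $G^j_{t_b}$ by replacing the function $g(s):=K_j(t_b-s)$ by its average on each of $\mcl I_1,\dots,\mcl I_{b-1}$. Put $\bar V_t^j:=J^j_{t_b}+\bar G^j_t$, and define $\bar\sigma$ from $\bar V$ as $\sigma$ is defined from $V$. Then $\bar\sigma$ is coarse and $\opnorm{\bar\sigma_t}_2\le L^2$.

The assumption on the kernels gives $\Var(G^j_t-G^j_{t_b})\le Lm^{-2H}$ and
\begin{align*}
\Var(G^j_{t_b}-\bar G^j_t)&=\frac m2\sum_{a<b}\int_{\mcl I_a}\int_{\mcl I_a}|g(s)-g(s')|^2ds\,ds'\\
&\le m\int_0^{1/m}\int_0^{t_b}|g(s)-g(s+h)|^2ds\,dh\le Lm^{-2H}.
\end{align*}
These variables are centered Gaussian. So, for $s\ge3$, the $L^s(P)$-norm of $\|G^j-\bar G^j\|_{L^3(dt)}$ is at most $C_L\sqrt s\,m^{-H}$. Taking $s=\ell$ shows that the maximum over $j$ is $O_p(m^{-H}\sqrt\ell)$. Moreover, $\sum_b\int_{\mcl I_b}|J^j_t-J^j_{t_b}|^3dt$ is at most $m^{-1}$ times the cube of the total variation of $J^j$.

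Finally, $|(\sigma_t-\bar\sigma_t)^\top u|^2\le L^4\sum_j(u^j)^2|V_t^j-\bar V_t^j|^2$. By Minkowski's inequality in $L^{3/2}(dt)$, the supremum in \ref{C3} is at most $L^2\max_j\|V^j-\bar V^j\|_{L^3(dt)}$. \qed

\section{Proofs for Section \ref{sec:opt}}

\subsection{Proof of Theorem \ref{thm:lower}}

We construct the models for all large $n$, and argue along a subsequence on which $\delta_n$ is bounded away from zero.

\textit{The models.} Put $q:=\lceil d^{\gamma/2}\rceil$ and $p_0:=\lfloor d/(2q\dn)\rfloor$. Call the coordinates $1,\dots,q$ hubs. To each hub assign $\dn$ cells of $p_0$ non-hub coordinates, all cells being disjoint. A \emph{configuration} $S$ selects one coordinate from each cell. Let $H_S$ be the adjacency matrix of the graph joining each hub to the $\dn$ coordinates selected from its cells. This graph is a union of disjoint stars, so $\opnorm{H_S}_2=\sqrt{\dn}$. Set
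\[
a:=\min\Bigl\{\sqrt{\frac{\gamma\ell}{4n}},\frac1{2\sqrt{\dn}}\Bigr\},\qquad w:=\frac{\min\{\eps_n,1/2\}}{\sqrt{\dn}},\qquad t_*:=\frac{\lfloor m/2\rfloor}m\in\Bigl[\frac13,\frac12\Bigr].
\]
In both models $Z=\int c^{1/2}dW$. Let $\xi$ denote the increments observed up to time $t_*$.
\begin{description}[itemsep=0pt]
\item[Model 1.] $S$ is uniformly distributed and $\mcl F_0$-measurable. We put $c_t=I_d+aH_S$ for $t\le t_*$ and $c_t=I_d+wH_S$ for $t>t_*$. Let $\Pi(\cdot\mid\xi)$ be the conditional law of $S$ given $\xi$ in this model.
\item[Model 0.] We put $c_t=I_d$ for $t\le t_*$. At time $t_*$ we draw $S$ from $\Pi(\cdot\mid\xi)$, using an $\mcl F_0$-measurable uniform variable. Then we put $c_t=I_d+wH_S$ for $t>t_*$.
\end{description}
Both volatilities are adapted, and the eigenvalues of $c_t$ lie in $[1/2,3/2]$. Condition \ref{C3} holds in Model 1 with $\bar\sigma=\sigma$. It holds in Model 0 with $\bar\sigma=I_d$, because $\opnorm{c_t^{1/2}-I_d}_2\le w\sqrt{\dn}\le\eps_n$. In Model $i$ we have $\Sigma=I_d+b_iH_S$, where $b_0=(1-t_*)w$ and $b_1=t_*a+(1-t_*)w$. Up to a permutation, this matrix is block diagonal with blocks of size at most $\dn+1$. Hence $\mf d(\Theta)\le\dn$, and (a) is proved.

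\textit{The models cannot be distinguished.} By construction, the conditional law of $S$ and of the remaining observations given $\xi$ is the same in both models. So it suffices to compare the laws $P_0$ and $P_1$ of $\xi$.

Let $f_0$ and $f_S$ be the densities of $\cN(I_d)$ and $\cN(I_d+aH_S)$. Let $J_j$ be the number of cells of hub $j$ in which two configurations $S,S'$ agree. On the coordinates assigned to hub $j$, including the hub, $H_SH_{S'}$ has the eigenvalue $J_j$ twice and all other eigenvalues zero. A Gaussian integration gives
\[
\int\frac{f_Sf_{S'}}{f_0}=\det(I_d-a^2H_SH_{S'})^{-1/2}=\prod_{j=1}^q(1-a^2J_j)^{-1}\le\exp\Bigl(2a^2\sum_jJ_j\Bigr),
\]
where we used $a^2J_j\le1/4$. For independent uniform $S$ and $S'$, the sum $\sum_jJ_j$ is binomial with parameters $q\dn$ and $1/p_0$. Since $2na^2\le\gamma\ell/2$ and $q\dn/p_0=O(q^2\dn^2/d)=O(d^{-\gamma})$, we get
\[
1+\chi^2(P_1,P_0)\le\E\exp\Bigl(2na^2\sum_jJ_j\Bigr)\le\exp\bigl(q\dn d^{\gamma/2}/p_0\bigr)\to1 .
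\]
So the total variation distance between the laws of the data in the two models tends to zero.

\textit{The limit laws can be distinguished.} In Model $i$, every hub $j$ has $\Theta^{jj}=\vartheta_i:=(1-\dn b_i^2)^{-1}$. By the block structure, the submatrix of $\mf V$ indexed by $(1,1),\dots,(q,q)$ is $v_iI_q$. Here $v_i=2\kappa\int_0^1(\theta_1^\top c_t\theta_1)^2dt$ does not depend on $S$, and $0<v_i\le C$.

Suppose that an estimator $\hat T$ satisfies one of the convergences in \eqref{uncond} in both models. Then, in Model $i$, the law of $(\sqrt n\hat T^{jj})_{j\le q}$ is within $o(1)$ in $\rho$ of the law $\nu_i$ of $q$ independent normal variables with mean $\sqrt n\vartheta_i$ and variance $v_i$. By the previous step, this forces $\rho(\nu_0,\nu_1)\to0$. We show that this is false.

The difference of the means satisfies
\[
\Delta:=\sqrt n(\vartheta_1-\vartheta_0)\ge\sqrt n\,\dn(b_1^2-b_0^2)\ge\sqrt n\,\dn(a^2+aw)/9 .
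\]
By the definitions of $a$ and $w$, $\Delta\sqrt\ell$ is at least $\min\{1,\delta_n\}$ times a positive constant depending on $\gamma$. Let $\Phi$ be the standard normal distribution function, and define $z$ by $\Phi(z)^q=1/2$. Then $z\sim\sqrt{\gamma\ell}$. So there is a constant $c>0$ such that $\Delta/\sqrt{v_i}\ge c/z$ for $i=0,1$ and large $n$.

Assume first that $v_1\ge v_0$, and let $R:=(-\infty,\sqrt n\vartheta_0+\sqrt{v_0}z]^q$. Then $\nu_0(R)=1/2$, while for large $n$
\[
\nu_1(R)=\Phi\Bigl(\frac{\sqrt{v_0}z-\Delta}{\sqrt{v_1}}\Bigr)^q\le\Phi(z-c/z)^q .
\]
We have $1-\Phi(z-t)\ge e^{zt-t^2/2}(1-\Phi(z))$ for $t\ge0$, and $q(1-\Phi(z))\to\log2$. Hence $\nu_1(R)\le2^{-e^c}+o(1)$. If $v_1<v_0$, reflect all coordinates and exchange the two models. In either case $\rho(\nu_0,\nu_1)\ge1/2-2^{-e^c}-o(1)$, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:glasso}}

All statements below hold with probability tending to one. Bernstein's inequality gives $\|\cE\|_{\ell_\infty}=o_p(\lambda_n)$. Let $\mcl B:=\{1,\dots,\dn+1\}$. Define $\Sigma^*$ to have the same diagonal as $\hat\Sigma$, the entries $\hat\Sigma^{ij}+\lambda_n(\hat\Sigma^{ii}\hat\Sigma^{jj})^{1/2}$ for distinct $i,j\in\mcl B$, and zeros elsewhere. We first show that $\Theta^*:=(\Sigma^*)^{-1}$ is the weighted graphical Lasso.

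Let $H$ be the restriction of $\Sigma^*-\Sigma$ to $\mcl B\times\mcl B$. Since $\Sigma^{ii}\in[1/3,1]$, the off-diagonal entries of $H$ lie in $[\lambda_n/4,2\lambda_n]$. Its diagonal entries are uniformly $o_p(\lambda_n)$. So $\opnorm H_2\le4\dn\lambda_n\to^p0$, and $\Sigma^*$ is positive definite. On $\mcl B\times\mcl B$,
\[
\Theta^*-\Theta=-\Theta^*H\Theta=-\Theta H\Theta+\Theta H\Theta^*H\Theta .
\]
For $i\in\mcl B$ we have $\|\theta_i\|_{\ell_1}\le3\sqrt{\dn}\,v^i$. Hence, for $i,j\in\mcl B$,
\[
|(\Theta^*-\Theta)^{ij}|\le C(\lambda_n+\dn\lambda_n^2)\|\theta_i\|_{\ell_1}\|\theta_j\|_{\ell_1}\le C\dn\lambda_nv^iv^j<v^iv^j .
\]
So $(\Theta^*)^{ij}>0$ for distinct $i,j\in\mcl B$. For the other pairs $i\ne j$, we have $(\Theta^*)^{ij}=0$ and $|\hat\Sigma^{ij}|=|\cE^{ij}|\le\lambda_n(\hat\Sigma^{ii}\hat\Sigma^{jj})^{1/2}$. Thus $\Theta^*$ satisfies the Karush--Kuhn--Tucker conditions of a strictly convex problem, and $\hat\Theta=\Theta^*$.

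Since $\theta_1=e_1+v$, each of the entries $2,\dots,\dn+1$ of $H\theta_1$ is at least $\lambda_n\sqrt{\dn}/4$. Therefore $|\Delta_1|=|\Theta^*H\theta_1|\ge\dn\lambda_n/5$. Both $\Delta_1$ and $\theta_1$ are supported in $\mcl B$, and the restriction of $\cE$ to $\mcl B\times\mcl B$ has spectral norm $o_p(\dn\lambda_n)$. As $\Lambda_{\min}(\Sigma)=1/3$, it follows that
\[
2\Delta_1^\top\cE\theta_1+\Delta_1^\top\hat\Sigma\Delta_1\ge|\Delta_1|^2/4\ge\dn^2\lambda_n^2/100 .
\]
Finally, $\theta_1^\top\cE\theta_1=O_p(n^{-1/2})$ by Chebyshev's inequality. The claim now follows from \eqref{identity}. \qed

\end{document}
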